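\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\TR}{\mathbf{Tr}}
\newcommand{\one}{\underline{\mathbf{1}}}
\newcommand{\vac}{|0\rangle}
\newcommand{\eps}{\varepsilon}
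\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Cch}{\tilde{C}^{\mathrm{ch}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Wit}{Wit}
\DeclareMathOperator{\HKR}{HKR}
\DeclareMathOperator{\Sym}{Sym}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

\title{The elliptic chiral algebraic index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic index theorem computes the trace of the unit in a deformation quantization. We prove its chiral analogue on an elliptic curve. The elliptic trace map of Gui and Li defines a cocycle on the Lie algebra of inner derivations of the $\beta\gamma-bc$ system, which they computed on formal vector fields. We determine its class on the whole Lie algebra, to all loop orders. We also pass from free fields to a curved target, which may be a compact symplectic manifold or an affine symplectic variety. The target has a chiral quantization exactly when its first Pontryagin class vanishes over $\C$. In the compact case every quantization has a canonical trace, whose value on the unit is a twisted Witten genus. In the affine case the trace map is a quasi-isomorphism from the chiral chain complex to the de Rham complex.
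\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Witten \cite{W} read the torus partition function of a sigma model as the index of a Dirac operator on a loop space. The index theory of ordinary Dirac operators has an algebraic counterpart, due to Fedosov \cite{F} and Nest--Tsygan \cite{NT}, which is formulated in deformation quantization. Gui and Li \cite{GL} began a similar theory for loop spaces by constructing a trace map on the chiral homology \cite{BD} of free fields on an elliptic curve. The purpose of this paper is to prove the index theorem for their trace.

\subsection{The one-dimensional algebraic index}
Every symplectic manifold $(M,\omega)$ has a deformation quantization, and each one carries a characteristic class $[\omega_\hbar]\in[\omega]+\hbar H^2(M)[[\hbar]]$. After inverting $\hbar$, its Hochschild homology is the de Rham cohomology of $M$. If $M$ is compact and connected, there is a unique normalized trace, and
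\[
\Tr(1)=\int_M e^{\omega_\hbar/\hbar}\,\widehat A(M).
\]
This formula descends from a universal identity in the cohomology of the Lie algebra of \emph{all} inner derivations of the Weyl algebra \cite{NT,FFS,GLX}.

\subsection{The elliptic trace map and the chiral index}
Let $X=\C/(\mathbb Z+\mathbb Z\tau)$ and $\kk=\C((\hbar))$. The main theorem of \cite{GL} has three parts. The first constructs a quasi-isomorphism $\TR$ from the chiral chain complex of the free $\beta\gamma-bc$ system on $X$ to a Batalin--Vilkovisky (BV) algebra of zero modes. The second extends $\TR$ to a cocycle $\TR_\g$ on any Lie algebra $\g$ of inner derivations. The third evaluates this cocycle on the unit chain $\one$ for one Lie algebra, an extension of the formal vector fields, and finds the Witten genus.

Vector fields are linear in $\beta$, so this computation stops at one loop. General inner derivations give graphs with any number of loops, and the resulting chiral index is left open in the last remark of \cite[\S4.2]{GL}. This general case is needed for symplectic targets other than cotangent bundles.

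\subsection{Main results}
Let $W$ be the $\beta\gamma$ system of a symplectic vector space $L$ of dimension $2n$. We allow coefficients in a vertex superalgebra $U$ that carries currents for a reductive Lie algebra $\mathfrak k$ and a genus one conformal block (Sections \ref{sec:VA} and \ref{sec:trace}). The block defines an invariant power series $\chi_U$ on $\mathfrak k$. The setting of \cite{GL} is the case where $U$ is a $bc$ system. Let $V$ be the completion of $W\otimes U$, and put
\[
\g=V/(\partial V+\kk\vac),\qquad \h=\mathfrak{sp}(L)\oplus\mathfrak k\subset\g .
\]
For the $\beta\gamma-bc$ system, $\g$ is the Lie superalgebra of all inner derivations. Let $c$ be the $2$-cocycle of its central extension $V/\partial V$, and let $R$ be the curvature of an equivariant projection onto $\h$; see \eqref{eq:cR}. Write $\pm x_1,\dots,\pm x_n$ for the eigenvalues of $R$ on $L$. Let $\sigma$ be the Weierstrass function and $\hat\sigma$ its modification \eqref{eq:sigma}.

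\begin{thm}\label{thm:A}
In $H^{2n}_{\mathrm{Lie}}(\g,\h;\kk)$ we have
\[
\int_{\BV}\TR_\g(\one)=\Big[e^{c}\,\prod_{i=1}^n\frac{x_i}{\hat\sigma(x_i)}\;\chi_U(R)\Big]_{2n}.
\]
If $U$ is a $bc$ system and $\pm y_1,\dots,\pm y_\ell$ are the eigenvalues of $R$ on the fermions, then
\[
\boxed{\int_{\BV}\TR_\g(\one)=\Big[e^{c}\,\prod_{i=1}^n\frac{x_i}{\sigma(x_i)}\,\prod_{j=1}^\ell\sigma(y_j)\Big]_{2n}.}
\]
\end{thm}

By restriction this gives the index of every Lie algebra of inner derivations. Higher loops affect the class only through $c$. On the extended Lie algebra of formal vector fields the class of $c$ is trivial, and we are left with the Witten class of \cite{GL}, here with trivial coefficients.

A \emph{chiral quantization} of a symplectic manifold is an $\hbar$-adic vertex algebra that quantizes the functions on its jet space (Definition \ref{def:quant}). A \emph{trace} on it is a genus one conformal block, that is, a functional satisfying \eqref{eq:zhu}.

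\begin{thm}\label{thm:B}
Let $M$ be a connected symplectic manifold of dimension $2n$, either compact and $C^\infty$, or a smooth complex affine variety.

(1) $M$ has a chiral quantization if and only if $p_1(M)=0$ in $H^4(M,\C)$. Every chiral quantization $\cA$ is the algebra of flat sections of a chiral Fedosov connection and has a characteristic class $[\omega_\hbar]\in[\omega]+\hbar H^2(M,\C)[[\hbar]]$. If $p_1(M)=0$, every such class occurs.

(2) There is an explicit chain map
\[
\Cch_\bullet(X,\cA)[\hbar^{-1}]\longrightarrow\big(\Omega^{2n-\bullet}(M)((\hbar)),-d\big).
\]
It is a quasi-isomorphism if $M$ is affine.

(3) If $M$ is compact, $\cA$ has a canonical trace $\Tr$, every trace is a multiple of it, and
\[
\boxed{\Tr(1)=\int_M e^{\omega_\hbar/\hbar}\,\prod_{i=1}^n\frac{x_i}{\sigma(x_i)}.}
\]
Here $\pm x_i$ are the eigenvalues of the curvature $R$ of a symplectic connection.
\end{thm}

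In both cases the condition $p_1(M)=0$ means that $\tr R^2$ is exact. For Fedosov connections we prove the existence criterion and the index formula with coefficients in $U$ as well (Theorems \ref{thm:exist} and \ref{thm:index}).

The proof of Theorem \ref{thm:A} evaluates no graph with more than one loop. Contraction with $\partial/\partial\bar z$ plays the role of Connes' operator on chiral chains. It lets us extend the index cocycle to connections that are not flat. We then deform the universal connection linearly to a quadratic one, for which only wheels occur.

The closest earlier work is as follows. Gui \cite{G} extended the first part of the theorem of \cite{GL} to free fields on curves of any genus, and Zuevsky \cite{Zu} treats a fermionic variant; see \cite{Li} for a survey. The evaluation of wheels as the Witten class goes back to Costello \cite{C} and Gorbounov--Gwilliam--Williams \cite{GGW}. For cotangent bundles, the obstruction in Theorem \ref{thm:B}(1) is the known obstruction to chiral differential operators \cite{GMS,BD,Br}, whose chiral homology is studied in \cite[Chapter 4]{BD}. For a general affine symplectic variety, Butson and Nair \cite{BN} place an obstruction in $H^4$ at each order in $\hbar$, and they propose looking for a Fedosov construction. We give one, and it reduces existence to a single class.

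Our extension to non-flat connections is modelled on Bismut's Chern character on the loop space \cite{Bi,GJP}. The relation between Connes' operator and the de Rham differential on zero modes appears in one dimension in \cite{GLX}. Genera built from loop group characters were studied by Liu \cite{Liu}.

The argument uses the vector field $\partial/\partial\bar z$ on $X$, and we make no claim for curves of other genera.

\subsection{Outline of the paper}
Section \ref{sec:2} sets up chiral chains and regularized integrals. Section \ref{sec:3} proves an equivariant quantum master equation and Theorem \ref{thm:A}. Section \ref{sec:4} treats symplectic manifolds and proves Theorem \ref{thm:B}. Three computations are deferred to the Appendix.

\subsection{Conventions}
\begin{itemize}
\item $\Lambda=\mathbb Z+\mathbb Z\tau$ and $\kappa=\pi/\operatorname{Im}\tau$. Functions on $X$ are integrated against the invariant measure of mass one.
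\item $G_k=\sum_{0\ne\lambda\in\Lambda}\lambda^{-k}$ for $k\geq3$, and $\widehat G_2=\frac{\pi^2}{3}E_2(\tau)-\kappa$. The Weierstrass functions are $\wp,\zeta,\sigma$, and
\begin{equation}\label{eq:sigma}
\frac{x}{\sigma(x)}=\exp\sum_{k\geq4}\frac{G_k}{k}x^k,\qquad \hat\sigma(x):=e^{-\widehat G_2x^2/2}\sigma(x).
\end{equation}
\item In a vertex algebra, $\partial$ is the translation operator, $Y(v,z)=\sum v_{(j)}z^{-j-1}$ and $[v_\lambda w]=\sum_{j\geq0}\frac{\lambda^j}{j!}v_{(j)}w$. We abbreviate $v\circ w=v_{(0)}w$, and we identify scalars with multiples of $\vac$.
\item Repeated indices $p,q$ are summed, and the Koszul sign rule applies throughout.
\end{itemize}

\section{Vertex algebras and chiral chains}\label{sec:2}

\subsection{Vertex algebras}\label{sec:VA}
Let $a^1,\dots,a^{2n}$ be a basis of the even space $L$. Put $\omega^{pq}=\langle a^p,a^q\rangle$, with inverse matrix $\omega_{pq}$. The $\beta\gamma$ system is
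\[
W=\C[\partial^ka^p:k\geq0][\hbar^{\pm1}],\qquad a^p(z)a^q(w)\sim\frac{\hbar\,\omega^{pq}}{z-w}.
\]
Let $\partial_p$ be the partial derivative in the underived variable $a^p$. It is a vertex algebra derivation, because $a^p_{(0)}=\hbar\omega^{pq}\partial_q$.

Let $U=\bigoplus_{j\in\frac12\mathbb Z_{\geq0}}U_j$ be a vertex superalgebra over $\C$, graded by conformal weight, with $\dim U_j<\infty$ and $U_0=\ker\partial=\C\vac$. Let $K$ be a connected reductive group, possibly trivial, acting on $U$. We assume that $x\in\mathfrak k$ acts by $J^x_{(0)}$, where $J:\mathfrak k\to U_1$ is even and injective and $J^x\circ J^y=J^{[x,y]}$.

We use two gradings of $W\otimes U$:
\[
\begin{array}{c|ccc}
 &\partial^ka^p&\hbar&U_j\\ \hline
\text{weight}&1&2&0\\
\text{spin}&k&-1&j
\end{array}
\]
All products preserve weight, and the $j$-th product lowers spin by $j+1$. Let $V$ be the space of series $\sum_{w\geq w_0}v_w$ with $v_w\in W\otimes U$ of weight $w$. It is a $\kk$-vector space. The operations below are homogeneous in weight, and we extend them to $V$ term by term. The kernel of $\partial$ on $V$ is $\kk$, as one sees from the term with the most derivatives in $W$. Also $\kk\cap\partial V=0$. The product $\circ$ makes $V/\partial V$ a Lie superalgebra in which $\kk$ is central.

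For $x\in\mathfrak{sp}(L)$ let $J^x\in\hbar^{-1}\Sym^2L$ be the element whose zero mode acts on $L$ by $x$. This extends $J$ to $\h=\mathfrak{sp}(L)\oplus\mathfrak k$, and
\[
[J^x{}_\lambda J^y]=J^{[x,y]}+\lambda\,(x,y)
\]
for an invariant form $(-,-)$ on $\h$. Wick's theorem gives $(x,y)=-\frac12\tr_L(xy)$ on $\mathfrak{sp}(L)$.

\subsection{The chiral chain complex}
Let $\cF_k$ be the algebra of functions on $X^k$ that are locally a smooth function divided by a product of differences $z_i-z_j$. Taylor expansion in $z_i-z_j$ at $\bar z_i=\bar z_j$ is a ring homomorphism $\cF_k\to\cF_{k-1}((z_i-z_j))$. We call it the \emph{holomorphic expansion}, and write $\Res_{i\to j}$ for the coefficient of $(z_i-z_j)^{-1}$.

Let $\eps$ be an odd constant, which stands for $d\bar z$. Put $V[\eps]=V\oplus\eps V$, and let $\Pi$ denote parity reversal. Define
\[
C(V)=\bigoplus_{k\geq1}\Big(\cF_k\otimes(\Pi V[\eps])^{\otimes k}\Big/\sum_i\operatorname{im}(\partial_{z_i}+\partial^{(i)})\Big)_{S_k},
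\]
where $\partial^{(i)}$ is $\partial$ acting on the $i$-th factor. We write a chain as $\phi\,e_1\cdots e_k$ with $e_i=g_i+\eps f_i$. Its homological degree is the number of factors without $\eps$. Chains are multiplied by juxtaposition, and $\one=\eps\vac$.

After tensoring with an auxiliary Grassmann algebra, it suffices to define and compare multilinear operations on entries $e_i$ that are odd in $V[\eps]$. We do so throughout. Such entries commute inside a chain. Put
\begin{align*}
\bb(\phi\,e_1\cdots e_k)&=\sum_{i<j}\Res_{i\to j}\Big(\phi\cdot\big(Y(e_i,z_i-z_j)e_j\big)\prod_{l\ne i,j}e_l\Big)-\frac1\kappa\sum_i\frac{\partial\phi}{\partial\bar z_i}\,(\eps e_i)\prod_{l\neq i}e_l,\\
\BB(\phi\,e_1\cdots e_k)&=\sum_i\phi\,f_i\prod_{l\ne i}e_l .
\end{align*}
Each entry stays at its own point, and $Y(e_i,z_i-z_j)e_j$ sits at $z_j$.

We write $\Cch(X,V)$ for the Dolbeault chiral chain complex of the translation invariant chiral algebra attached to $V$; see \cite[\S4.2]{BD} and \cite[\S2.2]{GL}, where it carries a subscript $\mathcal Q$. Discarding its components of nonzero Spencer or simplicial degree and dividing by holomorphic total derivatives gives a chain map
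\begin{equation}\label{eq:proj}
\Cch(X,V)\longrightarrow(C(V),\bb).
\end{equation}
The two terms of $\bb$ are the chiral and Dolbeault differentials, with $dz$ and $d\bar z$ rescaled by constants. Maps on $C(V)$ will be regarded as maps on $\Cch(X,V)$ through \eqref{eq:proj}. These definitions apply to any vertex algebra.

\subsection{Regularized integrals}
Li and Zhou \cite[\S2]{LZ} construct linear maps $\dashint:\cF_k\to\C$ with the following properties; see also \cite[\S2.3]{GL}.
\begin{itemize}
\item[(I1)] $\dashint$ can be computed one variable at a time, in any order, and each step is a Cauchy principal value.
\item[(I2)] $\dashint\partial_{z_i}\phi=0$.
\item[(I3)] $\dashint\partial_{\bar z_i}\phi=-\kappa\sum_{j\ne i}\dashint\Res_{i\to j}\phi$.
\item[(I4)] $\dashint\Res_{i\to j}\phi=-\dashint\Res_{j\to i}\phi$.
\end{itemize}
The last property follows from (I2), since the sum of the two residues is a holomorphic derivative.

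\section{Quantum master equation and the universal index}\label{sec:3}

\subsection{Correlation functions and the trace map}\label{sec:trace}
A \emph{system of correlation functions} is a family of even, multilinear, supersymmetric expressions $\langle v_1(z_1)\cdots v_k(z_k)\rangle$ with coefficients in $\cF_k$ such that:
\begin{itemize}
\item[(C1)] an insertion of $\vac$ may be omitted;
\item[(C2)] replacing $v_i$ by $\partial v_i$ applies $\partial_{z_i}$;
\item[(C3)] the holomorphic expansion in $z_1-z_2$ is $\langle(Y(v_1,z_1-z_2)v_2)(z_2)\,v_3(z_3)\cdots\rangle$.
\end{itemize}
A \emph{genus one conformal block} of $U$ is such a system consisting of scalar meromorphic functions. We fix one and define
\[
\chi_U(x)=\sum_{k\geq0}\frac1{k!}\dashint\langle J^x(z_1)\cdots J^x(z_k)\rangle,\qquad x\in\mathfrak k.
\]
This series is invariant by (I3) and (C3).

For $W$ we use the Feynman rules of \cite[\S3.2]{GL}, with propagator
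\[
P(z)=\zeta(z)-\widehat G_2z-\kappa\bar z .
\]
This function is odd and $\Lambda$-periodic. The correlation function of monomials $v_1,\dots,v_k$ is a sum over all partial pairings of their letters. A pair formed by $\partial^la^p$ in $v_i$ and $\partial^ma^q$ in $v_j$, with $i\neq j$, contributes $\hbar\omega^{pq}\partial_{z_i}^l\partial_{z_j}^mP(z_i-z_j)$. A pair within one $v_i$ contributes the same expression with $P(z)-1/z$ in place of $P(z)$, evaluated at $z=0$. An unpaired $a^p$ is kept, and an unpaired $\partial^la^p$ with $l>0$ gives zero. The result lies in $\cF_k\otimes\C[a][\hbar^{\pm1}]$.

Properties (C1) and (C2) are immediate. Property (C3) is Wick's theorem, as in \cite[\S3.3]{GL}. The polar parts of the pairings between $v_1$ and $v_2$ produce $Y(v_1,z_1-z_2)v_2$, and the Taylor coefficients of their regular parts are its self-pairings.

Multiplying by the block of $U$ gives a system of correlation functions for $V$. It satisfies
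\begin{equation}\label{eq:dbar}
\partial_q\langle v_1\cdots v_k\rangle=\sum_j\langle\cdots\partial_qv_j\cdots\rangle,\qquad
\partial_{\bar z_i}\langle v_1\cdots v_k\rangle=-\kappa\hbar\,\omega^{pq}\partial_q\langle\cdots\partial_pv_i\cdots\rangle .
\end{equation}
The first identity is clear from the rules. For the second, $\partial_{\bar z}P=-\kappa$ gives $-\kappa\hbar\omega^{pq}\sum_{j\ne i}\langle\cdots\partial_pv_i\cdots\partial_qv_j\cdots\rangle$, and the term $j=i$ may be added because $\omega^{pq}\partial_p\partial_q=0$.

\begin{exa}\label{exa:bc}
Let $U$ be the $bc$ system on odd generators $\psi_j,\psi_j^*\in U_{1/2}$, $1\le j\le\ell$, with $K=SO(2\ell)$. Apply the same rules, pairing $\psi_j$ with $\psi_j^*$ by $P$, and take the coefficient of $\psi_1\psi_1^*\cdots\psi_\ell\psi_\ell^*$. This coefficient vanishes on derivatives in the zero modes. By the analogue of \eqref{eq:dbar} the result is meromorphic, so it is a conformal block.
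\end{exa}

Let $\eta^p$ be odd variables of weight one. Let $O_{\BV}$ be the weight completion of $\C[a,\eta][\hbar^{\pm1}]$, with the operators
\[
\Delta=\omega^{pq}\frac{\partial}{\partial\eta^p}\,\partial_q,\qquad d_L=\eta^q\partial_q .
\]
For $e=g+\eps f$ put $e^\flat=\eta^p\partial_pg+f$. The map $e\mapsto e^\flat$ is odd.

\begin{defn}
The \emph{trace map} $\TR:C(V)\to O_{\BV}$ is
\[
\TR(\phi\,e_1\cdots e_k)=\dashint\phi\,\langle e_1^\flat(z_1)\cdots e_k^\flat(z_k)\rangle .
\]
\end{defn}

It is well defined by (I1), (I2) and (C2). We have $\TR(\one\cdot\alpha)=\TR(\alpha)$, and we read an empty product of entries as $\one$.

Let $I:O_{\BV}\to\kk$ be restriction to $a=0$ followed by the Gaussian expectation in $\eta$ with $I(1)=1$ and $I(\eta^p\eta^q)=\hbar\omega^{pq}$. Let $\int_{\BV}$ be $I$ applied to the component of degree $2n$ in $\eta$. Then
\begin{equation}\label{eq:I}
I\big((\hbar\Delta+d_L)u\big)=0,\qquad\int_{\BV}\Delta u=0 .
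\end{equation}
The first identity follows from Wick's recursion $I(\eta^qu)=\hbar\omega^{qp}I(\partial u/\partial\eta^p)$. The second holds because $\Delta$ lowers the degree in $\eta$.

\begin{rem}
In the notation of \cite{GL}, our $\hbar$ is $i\hbar/\pi$ and $\eta^p$ is a multiple of $a^{p\dagger}$. The substitution $e\mapsto e^\flat$ extracts the coefficient of $d\bar z$ from their operator $e^D$. For $U$ as in Example \ref{exa:bc}, the map $\int_{\BV}\TR$ is therefore their trace followed by their top fermion integration, up to normalizing constants.
\end{rem}

\begin{prop}\label{prop:QME}
For every chain $\alpha$,
\[
\TR(\bb\alpha)=-\hbar\Delta\TR(\alpha),\qquad\TR(\BB\alpha)=d_L\TR(\alpha).
\]
\end{prop}

For free fields, the first identity is the quantum master equation of \cite{GL}.

\begin{proof}
Let $\alpha=\phi\,e_1\cdots e_k$. Let $\Psi_i$ be $\langle e_1^\flat\cdots e_k^\flat\rangle$ with $e_i^\flat$ replaced by $g_i$. We have
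\[
(\eps e_i)^\flat=g_i,\qquad (Y(e_i,z)e_j)^\flat=Y(e_i^\flat,z)g_j-Y(g_i,z)e_j^\flat .
\]
Using (C3), then (I4), then (I3), we obtain
\begin{align*}
\TR(\bb\alpha)&=\sum_{i<j}\dashint\Res_{i\to j}\phi\,(\Psi_j-\Psi_i)-\frac1\kappa\sum_i\dashint(\partial_{\bar z_i}\phi)\Psi_i\\
&=-\sum_{i\neq j}\dashint\Res_{i\to j}\phi\,\Psi_i-\frac1\kappa\sum_i\dashint(\partial_{\bar z_i}\phi)\Psi_i
=\frac1\kappa\sum_i\dashint\phi\,\partial_{\bar z_i}\Psi_i .
\end{align*}
Since $\partial e_i^\flat/\partial\eta^p=\partial_pg_i$, this equals $-\hbar\Delta\TR(\alpha)$ by \eqref{eq:dbar}. The second identity follows from \eqref{eq:dbar} and $\eta^q\partial_qe_i^\flat=\eta^q\partial_qf_i=f_i^\flat$.
\end{proof}

\begin{lem}\label{lem:linear}
If $\phi$ does not depend on $z_0$, then $\dashint\phi\,\langle a^p(z_0)v_1(z_1)\cdots v_k(z_k)\rangle$ vanishes at $a=0$.
\end{lem}
\begin{proof}
At $a=0$ the letter $a^p$ must be paired. Integrate over $z_0$ first. We have $\dashint P=0$ because $P$ is odd, and $\dashint\partial^lP=0$ for $l>0$ by (I2).
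\end{proof}

\subsection{Connections and the chiral Chern character}
Let $(\cC,d)$ be either the differential forms on a principal $Sp(L)\times K$-bundle or the $\kk$-multilinear cochains of $\g$. In both cases there are contractions $\iota_x$ for $x\in\h$. Write $\cC(V)$ for forms or cochains with values in $V$, where $d$ treats $V$ as trivial coefficients. An element $v$ is \emph{basic} if $\iota_xv=0$ and $\iota_xdv+J^x\circ v=0$.

A \emph{connection} is an odd element $\Theta\in\cC^1(V)$ with $\iota_x\Theta=J^x$ and $\iota_xd\Theta+J^x\circ\Theta=0$. Fix a connection $A$ with values in $J(\h)$, extending scalars to $\kk$ if necessary. Put $\nabla=d+A\circ$ and $R=dA+\frac12A\circ A$. Every connection has the form $\Theta=A+r$ with $r$ basic, and we set
\[
D=d+\Theta\circ,\qquad F=R+\nabla r+\tfrac12r\circ r .
\]
Then $F$ is basic, $D^2=F\circ$, and $F\equiv d\Theta+\frac12\Theta\circ\Theta$ modulo $\partial$. We say that $\Theta$ has \emph{scalar curvature} $-c$ if $F\equiv-c$ modulo $\partial$ with $c\in\cC^2(\kk)$.

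We need the Bianchi identity together with its total derivative term. Define
\[
N(v,w)=\sum_{j\geq1}\frac{(-\partial)^{j-1}}{j!}\,v_{(j)}w,\qquad
\Xi=N\big(r,\;R+\tfrac12\nabla r+\tfrac16r\circ r\big).
\]

\begin{lem}\label{lem:bianchi}
The pairing $N$ is supersymmetric and satisfies
\begin{equation}\label{eq:N}
v\circ w+(-1)^{|v||w|}w\circ v=\partial N(v,w),\qquad N(v,\partial w)=v\circ w .
\end{equation}
For every connection, $DF=\partial\Xi$ and $D\Xi=\frac12N(F,F)-\frac12(R,R)$.
\end{lem}
\begin{proof}
See Appendix \ref{app:bianchi}.
\end{proof}

\begin{prop}\label{prop:anomaly}
If a connection has scalar curvature $-c$, then $c$ is closed and basic, and $(R,R)$ is the differential of a basic scalar $3$-form.
\end{prop}
\begin{proof}
The map $\partial:V\to\partial V$ has an equivariant right inverse, so $F=-c-\partial\Phi$ with $c$ and $\Phi$ basic. Lemma \ref{lem:bianchi} gives $\partial(\Xi+D\Phi)=-dc$. Both sides vanish because $\kk\cap\partial V=0$. Hence $H=\Xi+D\Phi$ is scalar. We have $F\circ=0$, and $N(F,F)=\partial\Phi\circ\Phi=0$. Therefore $dH=-\frac12(R,R)$.
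\end{proof}

\begin{defn}
The \emph{chiral Chern character} of a connection $\Theta$ is
\[
\Ch(\Theta)=I\,\TR\big(\exp(\Theta+\eps F)\big).
\]
In each degree of $\cC$ this is a finite sum.
\end{defn}

\begin{prop}\label{prop:chern}
$\Ch(\Theta)$ is closed and basic. Its basic cohomology class is independent of $\Theta$ and is represented by
\[
\Wit_U(R):=\prod_{i=1}^n\frac{x_i}{\hat\sigma(x_i)}\;\chi_U(R).
\]
\end{prop}
\begin{proof}
Put $e=\Theta+\eps F$. Modulo $\partial$ we have
\[
de+\tfrac12e\circ e\equiv F-\eps DF\equiv F .
\]
By definition, $\bb\exp e=(\frac12e\circ e)\exp e$ and $\BB\exp e=F\exp e$. Since $\flat$ is odd, $d\,\TR(\exp e)=-\TR((de)\exp e)$. Proposition \ref{prop:QME} now gives
\[
(d+\hbar\Delta+d_L)\TR(\exp e)=-\TR\big((de+\tfrac12e\circ e-F)\exp e\big)=0 .
\]
By \eqref{eq:I}, $\Ch(\Theta)$ is closed. Next, $\iota_xe^\flat=-\eta^p\partial_pJ^x$ is linear in the $a^q$. Hence $\iota_x\Ch(\Theta)=0$ by Lemma \ref{lem:linear}, and $\Ch(\Theta)$ is basic.

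The same argument applies over $\cC[s,ds]$ to $\Theta_s=A+sr$, whose curvature is $F_s+ds\,r$. Taking the coefficient of $ds$ in the closedness equation and integrating gives
\[
\Ch(\Theta)-\Ch(A)=d\int_0^1I\,\TR\big((\eps r)\exp(\Theta_s+\eps F_s)\big)\,ds,
\]
and the integral is basic.

Finally, $\partial_pA$ is linear in the $a^q$, so by Lemma \ref{lem:linear} only the entries $\eps R$ contribute to $\Ch(A)$. Thus $\Ch(A)$ is the value at $x=R$ of
\begin{equation}\label{eq:gauss}
\sum_{k\geq0}\frac1{k!}\dashint\langle J^x(z_1)\cdots J^x(z_k)\rangle\Big|_{a=0},\qquad x\in\h .
\end{equation}
We show in Appendix \ref{app:wheels} that this series is $\Wit_U(x)$.
\end{proof}

\subsection{Main theorem}
The space $\C[\partial^ka^p]\otimes U$ is a direct sum of finite-dimensional representations of the reductive group $Sp(L)\times K$, indexed by weight and spin. We can therefore choose a $\kk$-linear equivariant section $\rho:\g\to V$ with $\rho|_\h=J$, and an equivariant projection $\mathrm{pr}:\g\to\h\otimes\kk$. Put
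\begin{equation}\label{eq:cR}
c(\xi,\xi')=\rho[\xi,\xi']-\rho\xi\circ\rho\xi'\ \bmod\partial V,\qquad
R(\xi,\xi')=[\mathrm{pr}\,\xi,\mathrm{pr}\,\xi']-\mathrm{pr}[\xi,\xi'] .
\end{equation}
Regard $\rho$ as an element of $\cC^1(V)$. The cochain $\TR_\g(\one)$ of \cite[\S4.1]{GL} inserts $\rho(\xi_1),\dots,\rho(\xi_k)$ next to the unit chain, so it is $\TR(\exp\rho)$. It does not depend on $\rho$, since constants and total derivatives contribute zero.

\begin{thm}\label{thm:main}
If $\Theta$ is a connection with scalar curvature $-c$, then $I\,\TR(\exp\Theta)$ is closed and basic, and
\[
\big[I\,\TR(\exp\Theta)\big]=\big[e^c\,\Wit_U(R)\big]
\]
in basic cohomology. Its component of degree $2n$ is $\int_{\BV}\TR(\exp\Theta)$.
\end{thm}
\begin{proof}
By (C1), $\Ch(\Theta)=e^{-c}\,I\,\TR(\exp\Theta)$. The first assertion follows from Propositions \ref{prop:anomaly} and \ref{prop:chern}. Each factor $\Theta^\flat$ has degree one in both $\cC$ and $\eta$, which gives the second.
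\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\Theta=\rho$, and let $A$ be the composite of $\mathrm{pr}$ and $J$. These are connections, with curvatures $-c$ and $R$ given by \eqref{eq:cR}. Basic scalar cochains are relative cochains, so Theorem \ref{thm:main} gives the first formula.

For the $bc$ system, $\chi_U=\prod_j\hat\sigma(y_j)$ by Appendix \ref{app:wheels}, and $(R,R)=\sum y_j^2-\sum x_i^2$. Hence
\[
\Wit_U(R)=e^{-\widehat G_2(R,R)/2}\prod_i\frac{x_i}{\sigma(x_i)}\prod_j\sigma(y_j).
\]
The first factor is cohomologous to $1$ by Proposition \ref{prop:anomaly}.
\end{proof}

\section{Applications to symplectic manifolds}\label{sec:4}

Let $M$ be as in Theorem \ref{thm:B}. Functions, forms and connections are smooth and complex valued in the compact case, and algebraic in the affine case. In both cases the de Rham complex computes $H^\bullet(M,\C)$.

Let $\cO$ be the algebra of functions on $M$. Let $\cJ$ be the algebra of functions on the space of jets of curves in $M$ that are polynomial in the derivatives. In local (\'etale) coordinates $u^p$ it is $\cO[\partial^ku^p:k\geq1]$. It is a Poisson vertex algebra, with $\{f_\lambda g\}=\{f,g\}$ for $f,g\in\cO$.

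\begin{defn}\label{def:quant}
A \emph{chiral quantization} of $M$ is a family of $\C[[\hbar]]$-bilinear products on $\cA=\cJ[[\hbar]]$ that makes each $\cA/\hbar^m$ a vertex algebra with vacuum $1$ and translation operator $\partial$, and such that
\[
f_{(-1)}g\equiv fg\bmod\hbar,\qquad[f_\lambda g]\equiv\hbar\{f_\lambda g\}\bmod\hbar^2 .
\]
In the $C^\infty$ case we require, as for star products, that the coefficient of each power of $\hbar$ be bidifferential on each finite jet space.
\end{defn}

In the affine case it is no restriction to keep $\partial$ undeformed, because $\cJ/\C$ is a free $\C[\partial]$-module.

\subsection{Chiral Fedosov connections}
Fix a principal $K$-bundle on $M$, and form its product with the symplectic frame bundle, so that $L$ is the fibre of $T^*M$. Let $\theta^p$ be the solder form, with $\omega=\frac12\omega_{pq}\theta^p\theta^q$. Let $A$ be a connection whose symplectic part is torsion free. Put
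\[
t=\hbar^{-1}\omega_{pq}a^p\theta^q,\qquad\delta=\theta^p\partial_p .
\]
Then $t$ has weight $-1$ and spin $1$, and
\[
t\circ=-\delta,\qquad\nabla t=0,\qquad\tfrac12t\circ t=-\omega/\hbar .
\]
Let $\delta^{-1}$ be the Koszul homotopy in the variables $a^p,\theta^p$. The operator $\delta\delta^{-1}+\delta^{-1}\delta$ is the identity minus restriction to $a=\theta=0$. The homotopy raises weight by one and preserves spin.

Put $V'=\C[\partial^ka^p:k\geq1]\otimes U$ and $V_+=(\C[[a]]\otimes V')[[\hbar]]\subset V$. Each $V_+/\hbar^m$ is a vertex algebra. Let $\cB$ be the space of sections of the associated bundle with fibre $V_+$, where the coefficient of each power of $\hbar$ is required to have bounded spin. Put $\cB_0=\cB/\hbar$.

\begin{defn}
A \emph{chiral Fedosov connection} is a connection $\Theta=A+t+r_+$ with scalar curvature such that $r_+$ has weight $\geq1$, takes values in $\hbar^{-1}\C[[a]]+V_+$, and $D$ does not raise spin on $\cB_0$. We write its curvature as $-\omega_\hbar/\hbar$, and put $\cA_\Theta=\{f\in\cB:Df=0\}$.
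\end{defn}

The condition on spin is automatic for $U=\C$. The form $\omega_\hbar\in\omega+\hbar\,\Omega^2(M)[[\hbar]]$ is closed by Proposition \ref{prop:anomaly}.

\begin{thm}\label{thm:exist}
Let $\omega_\hbar\in\omega+\hbar\,\Omega^2(M)[[\hbar]]$ be closed. A chiral Fedosov connection with curvature $-\omega_\hbar/\hbar$ exists if and only if $(R,R)$ is exact.
\end{thm}
\begin{proof}
Necessity is Proposition \ref{prop:anomaly}. Conversely, choose $H\in\Omega^3(M)$ with $dH=-\frac12(R,R)$. We adapt Fedosov's iteration \cite{F} to two unknowns, a basic $1$-form $r$ and a basic $2$-form $\Phi$. We solve the two equations
\[
E_1:=F+\partial\Phi+\omega_\hbar/\hbar=0,\qquad E_2:=\Xi+D\Phi-H=0 .
\]
For any $r$ and $\Phi$, Lemma \ref{lem:bianchi} gives
\begin{equation}\label{eq:E}
DE_1=\partial E_2,\qquad DE_2=\tfrac12N(F,F)+F\circ\Phi=\tfrac12N(E_1,E_1).
\end{equation}

Start with $r=t$ and $\Phi=0$. Then $E_1=R+(\omega_\hbar-\omega)/\hbar$ and $E_2=-H$ have weight $\geq0$. Suppose inductively that $E_1$ has weight $\geq w$ and $E_2$ has weight $\geq w-1$, where $w\geq0$.

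By the second equation in \eqref{eq:E}, the component of $E_2$ of weight $w-1$ is $\delta$-closed. So it equals $\delta\Phi'$ with $\Phi'$ of weight $w$. After we add $\Phi'$ to $\Phi$, both $E_1$ and $E_2$ have weight $\geq w$.

By the first equation in \eqref{eq:E}, the component of $E_1$ of weight $w$ is now $\delta$-closed. So it equals $\delta r'$ with $r'$ of weight $w+1$. Add $r'$ to $r$ and $\frac12N(t,r')$ to $\Phi$. The lowest change in $E_1$ has weight $w$, and by \eqref{eq:N} it equals
\[
\tfrac12(t\circ r'+r'\circ t)+\tfrac12\partial N(t,r')=t\circ r'=-\delta r' .
\]
The lowest possible change in $E_2$ has weight $w-1$. Since $t\circ t$ is scalar, it equals
\[
\tfrac16N\big(t,\,2t\circ r'-\partial N(t,r')\big)+\tfrac12t\circ N(t,r').
\]
This vanishes, because $N(t,t\circ r')=-t\circ N(t,r')$ and $N(t,\partial N(t,r'))=t\circ N(t,r')$. The induction hypothesis therefore holds for $w+1$, and the process converges.

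Choose all primitives by $\delta^{-1}$. Since $N$ lowers spin by two, $r$ and $E_1$ always have spin $\leq1$, while $\Phi$ and $E_2$ have spin $\leq0$. An element of spin $\leq1$ lies in $\hbar^{-1}\C[[a]]+V_+$, and its zero mode does not raise spin. Thus $A+r$ is a chiral Fedosov connection.
\end{proof}

\begin{lem}\label{lem:flat}
Setting the underived variables $a^p$ to zero identifies $\cA_\Theta$ with $\Gamma(M,V')[[\hbar]]$, and $\cA_\Theta/\hbar$ is the space of flat sections of $\cB_0$. If $U=\C$, this space is canonically $\cJ$, and $\cA_\Theta$ is a chiral quantization.
\end{lem}
\begin{proof}
Write $D=D'-\delta$. A flat section $f$ with restriction $f_0$ satisfies $f=f_0+\delta^{-1}D'f$, so $f=\sum_k(\delta^{-1}D')^kf_0$. This series converges in weight. Modulo $\hbar^m$, fewer than $m$ factors in each term can raise the spin of a coefficient, so the sum lies in $\cB$. Conversely, the sum satisfies $\delta^{-1}Df=0$ and $\delta Df=D'Df$. Hence $Df=\delta^{-1}D'Df$, which forces $Df=0$ by weight. The same argument works modulo $\hbar$.

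Let $U=\C$. Modulo $\hbar$, the operator $D$ is the prolongation of a flat Poisson connection on the bundle with fibre $\C[[a]]$. The flat sections of that bundle are
\[
\sT_0f=f+df+O(a^2),\qquad f\in\cO,
\]
where $df$ is viewed as linear in $a$. Evaluation at $a=0$ shows that $\sT_0$ respects products, Poisson brackets and the chain rule for $\partial$. It therefore extends to a Poisson vertex algebra map $\sT_0:\cJ\to\cA_\Theta/\hbar$. The restriction of $\sT_0(\partial^ku^p)$ to $a=0$ is $\partial^k(du^p)$ plus a polynomial in lower derivatives, so $\sT_0$ is bijective.

It remains to lift $\sT_0$ to a $\partial$-linear identification $\cJ[[\hbar]]\cong\cA_\Theta$. Let $D_0$ be $D$ modulo $\hbar$. Its homotopy $h=-\sum_k(\delta^{-1}(D_0+\delta))^k\delta^{-1}$ gives the lift $\sum_k(-h(D-D_0))^k\sT_0$, which preserves $1$ and is given by differential operators. It transports $\partial$ to a deformation $\partial+\hbar^m\partial'+\cdots$ with $\partial'1=0$. Such a term is removed by conjugating with $1+\hbar^m\psi$, where $[\psi,\partial]=\partial'$ and $\psi1=0$. In the affine case $\psi$ exists because $\cJ/\C$ is free over $\C[\partial]$.

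In the $C^\infty$ case we need $\psi$ to be differential. Write $\partial'$ as a linear functional on the jets of functions along $\cJ$ with zero constant term. Filter these jets by order. The quotients are the $\cJ[\partial]$-modules $\Sym^j_\cJ\Omega^1_\cJ$ for $j\geq1$. Each is projective, because $\Omega^1_\cJ$ is induced from the projective $\cO$-module $\Omega^1(M)$, and a tensor product of such a module with a $\cJ$-projective one is again projective. The equation $[\psi,\partial]=\partial'$ is obstructed only by $\operatorname{Ext}^1_{\cJ[\partial]}(-,\cJ)$, which vanishes on these quotients. So it can be solved by descending induction on the order of $\partial'$. This order is finite, since each power of $\hbar$ involves a bounded number of Wick contractions.
\end{proof}

\subsection{Every chiral quantization is of Fedosov type}
In this subsection $U=\C$. The classical limit of an ordinary Fedosov connection \cite{F} exists on any $M$. It is a connection $A+t+\hbar^{-1}h_0$, with $h_0$ valued in $\C[[a]]$ and at least cubic, that is flat on $\cB_0$. As in Lemma \ref{lem:flat}, its flat sections give an embedding $\sT_0:\cJ\to\cB_0$.

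In the $C^\infty$ case all maps from powers of $\cJ$ to $\cB_0$ are taken to be polydifferential along $\sT_0$ on each finite jet space. By the chain rule, the operations below preserve this class.

Recall the variational Poisson complex \cite{DK} of $\cJ$ with values in $\cB_0$. Its $0$-cochains are $\cB_0/\partial\cB_0$. Its $1$-cochains are the derivations that commute with $\partial$. Its $2$-cochains are the skew-symmetric $\lambda$-brackets that satisfy the Leibniz rule.

\begin{lem}\label{lem:vanish}
(1) A normalized symmetric Hochschild $2$-cocycle $\cJ\otimes\cJ\to\cB_0$ that commutes with $\partial$ is the coboundary of a map that commutes with $\partial$.

(2) The variational Poisson complex has $H^1=H^2=0$, and $H^0$ consists of the fibrewise constants.
\end{lem}
\begin{proof}
(1) In the affine case the cocycle defines a square-zero extension of the differential algebra $\cJ$. The inclusion $\cO\to\cJ$ lifts to it because $\cO$ is smooth. The lift extends to a splitting by the universal property of jets.

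In the $C^\infty$ case, work first in a chart. By the Hochschild--Kostant--Rosenberg theorem for polydifferential operators there is a unique primitive $\psi$ that kills all $\partial^ku^p$. The commutator $[\partial,\psi]$ is a derivation that kills these coordinates, so it is zero. Glue the primitives by a partition of unity on $M$. Its members act as fibrewise constants and so commute with $\partial$.

(2) The functions $\sT_0u^p-u^p$ are formal coordinates on the fibres. Hence every cochain extends uniquely along $\sT_0$ to a fibrewise continuous cochain on $\C[[a]][\partial a,\partial^2a,\dots]$, compatibly with the differential. The constant invertible matrix $\omega^{pq}$ identifies the fibrewise complex with the variational de Rham complex. That complex is contracted onto the constants by the homotopy of the Euler vector field \cite[\S5.4]{O}. The homotopy is $Sp(L)$-equivariant, so it is defined globally on $M$.
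\end{proof}

\begin{thm}\label{thm:all}
Every chiral quantization $\cA$ is isomorphic to some $\cA_\Theta$ by a map $\sT$ that reduces to the canonical identification modulo $\hbar$. Any two such maps $\sT,\sT':\cA\to\cB$ satisfy $\sT'=\exp(v\circ)\sT$ for a section $v$ of weight $\geq1$.
\end{thm}
\begin{proof}
Write $fg=f_{(-1)}g$. We use the standard identities \cite{BK}
\begin{gather*}
fg-gf=\int_{-\partial}^0[f_\lambda g]\,d\lambda,\qquad
(fg)h-f(gh)=\sum_{j\geq0}\frac{(\partial^{j+1}f)(g_{(j)}h)+(\partial^{j+1}g)(f_{(j)}h)}{(j+1)!},\\
[f_\lambda gh]=[f_\lambda g]h+g[f_\lambda h]+\int_0^\lambda[[f_\lambda g]_{\lambda'}h]\,d\lambda' .
\end{gather*}
For a unital $\C[[\hbar]][\partial]$-linear map $\sT:\cA\to\cB$ that lifts $\sT_0$, put
\[
\mu(f,g)=\sT(fg)-\sT f\,\sT g,\qquad\nu_\lambda(f,g)=\sT[f_\lambda g]-[\sT f_\lambda\sT g].
\]
Suppose that $\mu=O(\hbar^k)$ and $\nu=O(\hbar^{k+1})$. This holds with $k=1$ for $\sT=\sT_0$.

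All brackets are divisible by $\hbar$, so $\sT$ preserves the right sides of the first two identities modulo $\hbar^{k+1}$. Hence $\hbar^{-k}\mu$ modulo $\hbar$ is a cocycle as in Lemma \ref{lem:vanish}(1). Correcting $\sT$ by $\hbar^k$ times a primitive makes $\mu=O(\hbar^{k+1})$ and keeps $\nu=O(\hbar^{k+1})$.

The third identity now shows that $\hbar^{-k-1}\nu$ modulo $\hbar$ satisfies the Leibniz rule. It is skew-symmetric, and the Jacobi identity makes it a cocycle. By Lemma \ref{lem:vanish}(2), correcting $\sT$ by $\hbar^k$ times a derivation makes $\nu=O(\hbar^{k+2})$. This keeps $\mu=O(\hbar^{k+1})$. In the limit we obtain a vertex algebra homomorphism $\sT$.

Next we construct $\Theta$, starting from the classical connection. Suppose $D\sT=O(\hbar^k)$ with $k\geq1$. Then $\hbar^{-k}D\sT$ modulo $\hbar$ is a $1$-form with values in $1$-cocycles. By Lemma \ref{lem:vanish}(2) it has a Hamiltonian $h_k$ without constant term. Subtracting $\hbar^{k-1}h_k$ from the connection makes $D\sT=O(\hbar^{k+1})$. In the limit $D\sT=0$.

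The description of $H^0$, applied order by order in $\hbar$, shows that
\begin{equation}\label{eq:centre}
v\circ\sT(\cA)=0\quad\Longrightarrow\quad v\text{ is scalar modulo }\partial .
\end{equation}
Since $F\circ=D^2$ kills $\sT(\cA)$, the curvature is scalar. The map $\sT:\cA\to\cA_\Theta$ is bijective modulo $\hbar$, hence bijective.

Finally, let $\sT'$ be a second such map. Modulo $\hbar$ it differs from $\sT$ by a fibrewise formal symplectomorphism tangent to the identity. This is the exponential of a Hamiltonian that is at least cubic. If $\sT'-\sT=O(\hbar^k)$ with $k\geq 1$, its leading term is a $1$-cocycle, and it is removed by some $\exp(\hbar^{k-1}h\circ)$ where $h$ has no constant term. All these exponents have weight $\geq1$, and the Baker--Campbell--Hausdorff formula combines them into one.
\end{proof}

\subsection{The trace and the index formula}
We again allow any $U$. Chains of an $\hbar$-adic vertex algebra $\cA$ are completed:
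\[
\Cch(X,\cA)=\varprojlim_m\Cch(X,\cA/\hbar^m),
\]
with tensor products over $\C[\hbar]/\hbar^m$. Let $\Theta$ be a connection with scalar curvature. For a chain $\alpha$ whose entries are flat sections, define the \emph{trace density}
\[
\TR_\Theta(\alpha)=\int_{\BV}\TR(\alpha\cdot\exp\Theta).
\]
If $\alpha$ has homological degree $i$, exactly $2n-i$ copies of $\Theta$ contribute, so this is a $(2n-i)$-form.

\begin{prop}\label{prop:density}
The form $\TR_\Theta(\alpha)$ is basic, and $d\,\TR_\Theta(\alpha)=-\TR_\Theta(\bb\alpha)$.
\end{prop}
\begin{proof}
Let $\Theta\circ\alpha$ and $D\alpha$ denote the sums obtained by acting on one entry at a time. Then
\[
\bb(\alpha\exp\Theta)=\big(\bb\alpha+\Theta\circ\alpha+\alpha\cdot\tfrac12\Theta\circ\Theta\big)\exp\Theta .
\]
As in Proposition \ref{prop:chern}, it follows that
\[
(d+\hbar\Delta)\TR(\alpha\exp\Theta)=-\TR\big((\bb\alpha+D\alpha+\alpha\cdot F)\exp\Theta\big).
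\]
Here $D\alpha=0$, and $F^\flat$ is a total derivative. Now apply $\int_{\BV}$ and \eqref{eq:I}. Every trace density is horizontal by Lemma \ref{lem:linear}. Its differential is again a trace density, so it is basic.
\end{proof}

Let $U=\C$, and let $\bar f$ denote the image of $f\in\cJ$ in $\cO$, obtained by setting all derivatives to zero. Define $\HKR:C_i(\cJ)\to\Omega^i(M)$ by
\begin{equation}\label{eq:HKR}
\HKR\big(\phi\,(\eps f_1)\cdots(\eps f_j)\,g_1\cdots g_i\big)=\Big(\dashint\phi\Big)\,\bar f_1\cdots\bar f_j\;d\bar g_1\cdots d\bar g_i .
\end{equation}
Let $*:\Omega^i(M)\to\Omega^{2n-i}(M)$ be the symplectic star isomorphism, normalized by
\[
*\beta=\hbar^{-n}\int_{\BV}\beta(\eta)\exp(\eta^p\omega_{pq}\theta^q).
\]
In particular $*1=\omega^n/n!$.

\begin{lem}\label{lem:leading}
Let $U=\C$ and let $\Theta$ be a chiral Fedosov connection. On chains of degree $i$, the map $\hbar^{n-i}\TR_\Theta$ takes values in $\Omega^{2n-i}(M)[[\hbar]]$ and reduces to $*\HKR$ modulo $\hbar$.
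\end{lem}
\begin{proof}
The map $\int_{\BV}$ carries a factor $\hbar^n$. So the normalization amounts to replacing each of the $2n-i$ copies of $\Theta$ by $\hbar\Theta$, which has no pole in $\hbar$. Every pairing carries a further $\hbar$, so only the term without pairings survives modulo $\hbar$. In this term all $\partial^ka^p$ are set to zero. Then $\hbar\Theta^\flat$ becomes $\eta^p\omega_{pq}\theta^q$, the entry $(\eps f)^\flat$ becomes $\bar f$, and $g^\flat$ becomes $d\bar g$ written in the variables $\eta$.
\end{proof}

Following Zhu \cite{Z}, a \emph{trace} on an $\hbar$-adic vertex algebra $\cA$ is a $\C[[\hbar]]$-linear map $S:\cA\to\hbar^{-m}\C[[\hbar]]$, for some $m$, such that
\begin{equation}\label{eq:zhu}
S(f_{(0)}g)=0,\qquad S\big(\Res_z\wp(z)Y(f,z)g\big)=0 .
\end{equation}

\begin{thm}\label{thm:index}
Let $M$ be compact and let $\Theta$ be a chiral Fedosov connection. Then $\Tr(f)=\int_M\TR_\Theta(\eps f)$ is a trace on $\cA_\Theta$, and
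\[
\Tr(1)=\int_Me^{\omega_\hbar/\hbar}\,\prod_{i=1}^n\frac{x_i}{\hat\sigma(x_i)}\;\chi_U(R).
\]
If $U=\C$, every trace on $\cA_\Theta$ is a $\kk$-multiple of $\Tr$.
\end{thm}
\begin{proof}
For $\phi=1$ or $\wp$, the boundary of the chain $\phi(z_1-z_2)\,f\cdot\eps g$ is $\pm\eps\Res_z\phi(z)Y(f,z)g$. Proposition \ref{prop:density} and Stokes' theorem give \eqref{eq:zhu}. The index formula is Theorem \ref{thm:main} with $c=\omega_\hbar/\hbar$.

Let $U=\C$ and let $S$ be a trace, scaled to take values in $\C[[\hbar]]$. Let $S_0:\cJ\to\C$ be its reduction. The second relation in \eqref{eq:zhu} gives $S_0(g\,\partial f)=0$, so $S_0$ factors through $\cO$. The first relation, divided by $\hbar$, gives $S_0(\{f,g\})=0$.

Every $(2n-1)$-form is a finite sum of forms $f\,dg\wedge\omega^{n-1}$. Hence Poisson brackets span the functions of integral zero, and $S_0(f)=s_0\int_M\bar f\omega^n/n!$ for some $s_0\in\C$. By Lemma \ref{lem:leading}, $(S-s_0\hbar^n\Tr)/\hbar$ is again a trace with values in $\C[[\hbar]]$. Iterating proves the claim.
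\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1) and (3)]
Take $U=\C$, so that $(R,R)=-\frac12\tr R^2$. The existence criterion follows from Theorems \ref{thm:exist} and \ref{thm:all} and Lemma \ref{lem:flat}. Since $(R,R)$ is exact, we may replace $\hat\sigma$ by $\sigma$ in Theorem \ref{thm:index}.

It remains to show that $[\omega_\hbar]$ and $\Tr$ depend only on $\cA$. Let $(\sT,\Theta)$ and $(\sT',\Theta')$ be two presentations, with $\sT'=\exp(v\circ)\sT$. On $M\times[0,1]$, transform $\Theta$ by the gauge transformation $\exp(sv\circ)$. This gives a connection with the same scalar curvature, for which $\exp(sv\circ)\sT f$ is flat. By Proposition \ref{prop:density}, the trace densities of $\eps f$ at $s=0$ and $s=1$ are cohomologous. By \eqref{eq:centre}, the connection at $s=1$ differs from $\Theta'$ by a scalar $1$-form modulo $\partial$. Such a change leaves the density unchanged and alters $\omega_\hbar$ by an exact form.
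\end{proof}

\begin{exa}
A smooth cubic $M\subset\mathbb{CP}^8$ has $p_1(M)=(9-3^2)h^2=0$, where $h$ is the hyperplane class. As a compact symplectic manifold it therefore has chiral quantizations. If $[\omega_\hbar]/\hbar=2\pi i\,s\,h$, then
\[
\Tr(1)=3(2\pi i)^7\Big(\frac{s^7}{7!}-3G_4s^3-120\,G_6s\Big).
\]
In contrast, $\mathbb{CP}^m$ has no chiral quantization for $m\geq2$.
\end{exa}

\subsection{Chiral homology of an affine symplectic variety}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Write $\cA=\cA_\Theta$. The chain map is $\TR_\Theta$. By Proposition \ref{prop:density} and Lemma \ref{lem:leading}, the maps $\hbar^{n-i}\TR_\Theta$ form a chain map
\[
\Cch_\bullet(X,\cA)\longrightarrow\big(\Omega^{2n-\bullet}(M)[[\hbar]],-\hbar d\big)
\]
between complexes of topologically free $\C[[\hbar]]$-modules. Its reduction modulo $\hbar$ is $*\HKR$. For affine $M$ this is a quasi-isomorphism by Lemma \ref{lem:HKR}. The five lemma gives a quasi-isomorphism modulo every $\hbar^m$. Both towers have surjective transition maps, so the limit is a quasi-isomorphism as well. Now invert $\hbar$.
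\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:bianchi}}\label{app:bianchi}
The pairing $N$ is that of the weak Courant--Dorfman algebra in \cite{EZ}. Put $p(\lambda)=[v_\lambda w]$. Then $N(v,w)=\int_0^1p'(-s\partial)\,ds$. Skew-symmetry says $[w_\lambda v]=-(-1)^{|v||w|}p(-\lambda-\partial)$. This gives the supersymmetry of $N$ and the first identity in \eqref{eq:N}. The second follows from $[v_\lambda\partial w]=(\lambda+\partial)p(\lambda)$. Moreover $\nabla$ and $r\circ$ are odd derivations of both $\circ$ and $N$.

Put $Q=r\circ r$. The derivation property gives $Q\circ r=2r\circ Q$, so $3r\circ Q=\partial N(r,Q)$. Also $\nabla R=0$, $\nabla^2r=R\circ r$ and $\nabla Q=\nabla r\circ r-r\circ\nabla r$. Hence
\[
DF=(R\circ r+r\circ R)+\tfrac12(\nabla r\circ r+r\circ\nabla r)+\tfrac12r\circ Q=\partial\Xi .
\]
For even $v$, the derivation property and \eqref{eq:N} give
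\[
N(r,r\circ v)=N(Q,v)-r\circ N(r,v),\qquad N(r,v\circ r)=2r\circ N(r,v)-N(Q,v).
\]
For $v=Q$ these imply $r\circ N(r,Q)=\frac34N(Q,Q)$. Using them also for $v=R$ and $v=\nabla r$, we find
\begin{align*}
DN(r,R)&=N(\nabla r,R)+r\circ N(r,R),\\
DN(r,\nabla r)&=N(\nabla r,\nabla r)+N(Q,R)-2r\circ N(r,R)+r\circ N(r,\nabla r),\\
DN(r,Q)&=3N(\nabla r,Q)+\tfrac34N(Q,Q)-3r\circ N(r,\nabla r).
\end{align*}
The sum with coefficients $1,\frac12,\frac16$ is $\frac12N(F,F)-\frac12N(R,R)$, and $N(R,R)=(R,R)$. \qed

\subsection{Feynman diagram computations}\label{app:wheels}
By (I1), the series \eqref{eq:gauss} is the product of $\chi_U$ and an invariant series on $\mathfrak{sp}(L)$. It suffices to compute the latter on a Cartan subalgebra, where $J^x=\hbar^{-1}\sum_ix_i\beta_i\gamma_i$ in a Darboux basis. At $a=0$ only disjoint unions of wheels contribute. There are $(k-1)!$ oriented wheels on $k$ labelled vertices, so the series is
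\[
\exp\sum_i\sum_{k\geq1}\frac{w_k}{k}x_i^k,\qquad w_k=\dashint P(z_1-z_2)\cdots P(z_k-z_1).
\]
Here $w_1$ is the self-pairing, which is zero.

The holomorphic expansion of $P$ is $z^{-1}-\widehat G_2z+\cdots$. Applying (I3) to $P^3$ gives $-3\kappa\dashint P^2=3\kappa\widehat G_2$. Hence $w_2=-\dashint P^2=\widehat G_2$.

As a distribution, $\partial_{\bar z}P=\kappa(\delta_0-1)$, and $P$ has mean zero. Its Fourier series is therefore
\[
P(z)=\sum_{0\neq\lambda\in\Lambda}\frac1\lambda\,e^{\kappa(\lambda\bar z-\bar\lambda z)} .
\]
Since $P\in L^p$ for all $p<2$, its $k$-fold convolution converges absolutely and is continuous for $k\geq3$. By (I1), $w_k$ is the value of this convolution at $0$, which is $G_k$. By \eqref{eq:sigma}, the series equals $\prod_ix_i/\hat\sigma(x_i)$.

For the $bc$ system take $J^y=\sum_jy_j\psi_j\psi_j^*$. Each wheel acquires a minus sign, so the wheels give $\prod_j\hat\sigma(y_j)/y_j$. An open chain with at least two vertices vanishes, because integrating over an end vertex gives $\dashint P=0$. The isolated vertices give $\exp\sum_jy_j\psi_j\psi_j^*$, whose top coefficient is $\prod_jy_j$. Thus $\chi_U=\prod_j\hat\sigma(y_j)$.

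\subsection{The chiral HKR map}
For a commutative $\C$-algebra $\cO$, let $\cJ\cO$ be the differential algebra that it freely generates. Formula \eqref{eq:HKR} is natural in $\cO$. It defines a chain map to $\bigoplus_i\Omega^i_\cO[i]$ with zero differential. For polynomial algebras this is Proposition \ref{prop:QME} with $\omega^{pq}=0$, and every algebra is a quotient of a polynomial one.

\begin{lem}\label{lem:HKR}
If $\cO$ is smooth, then $\HKR:\Cch(X,\cJ\cO)\to\bigoplus_i\Omega_\cO^i[i]$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
First let $\cO=\Sym E$ with $\dim E<\infty$. By \cite[4.6.2]{BD}, recalled in \cite[\S1]{G}, the chiral homology of $\cJ\cO$ is naturally isomorphic to
\[
\Sym\big(H^\bullet(X,E\otimes\omega_X)[1]\big)\cong\Sym(E\oplus E[1]).
\]
In each homological and polynomial degree it thus has the same finite dimension as the target. The chains $(\eps f)g_1\cdots g_i$ with $\phi=1$ are cycles of $\Cch$, and they map to $f\,dg_1\cdots dg_i$. So $\HKR$ is surjective on homology, hence bijective. Filtered colimits extend this to all $E$.

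For smooth $\cO$, choose a simplicial resolution $\cO_\bullet\to\cO$ by polynomial algebras. The cotangent complex of $\cO$ is the projective module $\Omega^1_\cO$ \cite{Q}. Therefore any tensor product of symmetric and exterior powers of $\Omega^1_{\cO_\bullet}$ resolves the corresponding module over $\cO$. In particular $\Omega^i_{\cO_\bullet}$ resolves $\Omega^i_\cO$.

For a smooth or polynomial algebra, filter $\cJ\cO$ by powers of the ideal generated by derivatives. The filtration is finite in each spin, and its associated graded is naturally $\Sym_\cO(\bigoplus_{k\geq1}\Omega^1_\cO)$. Hence $\cJ\cO_\bullet$ resolves $\cJ\cO$. By the K\"unneth theorem the same holds for all tensor powers.

The complex $\Cch(X,\cJ\cO)$ lies in nonnegative homological degrees. Each of its terms is a direct sum over $k$ of exact functors applied to $(\cJ\cO)^{\otimes k}$. So the total complex of the first quadrant double complex $\Cch(X,\cJ\cO_\bullet)$ computes the chiral homology of $\cJ\cO$. The lemma follows by applying the polynomial case in each simplicial degree.
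\end{proof}

\end{document}
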